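# Regular and Massive Bardeen Stars with Conformal Motion

Claude

*Autonomous unpublished manuscript*

## Abstract

The known isotropic MIT bag stars with conformal motion and a Bardeen exterior are singular at the centre, are matched to a truncated metric, and reach about $2.98M_\odot$. We remove the singularity and the truncation and raise the mass, keeping the same equation of state and bag constant. The conformal factor is allowed to depend on time. In Einstein–Maxwell theory we find that each central pressure gives exactly one regular star with conformal motion. It joins the exact Bardeen metric without a surface layer, and the mass can exceed $5.26M_\odot$. We then prove that regular stars with conformal motion also exist when the nonlinear electrodynamics that generates the Bardeen metric holds both inside and outside. They attain every mass up to $5.26M_\odot$ and every surface redshift up to 3. Density and pressure decrease outwards, and the four standard energy conditions hold inside the stars. With a Reissner–Nordström exterior the maximum mass lies between $6.02M_\odot$ and $6.60M_\odot$, more than twice the earlier value. Exact matching also reverses the earlier comparison of the two exteriors, since the Bardeen mass of a given interior is the smaller one. All bounds are derived analytically.

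## I. Introduction

Compact stars probe strong gravity and dense matter together. If strange quark matter is stable, some of them are self-bound, and the simplest description is the MIT bag equation of state (EoS) $p=(\rho-4B)/3$ [1]. Charge lets such a star support more mass. It also adds an unknown function to the equilibrium equations, so one more condition is needed.

A symmetry can supply this condition. A conformal Killing vector (CKV) obeys

$$\mathcal L_\xi g_{ij}=\phi\,g_{ij}.\tag{1}$$

Herrera and Ponce de León studied charged spheres with $\phi=\phi(r)$ [2]. Mak and Harko solved the MIT bag case [3] and found a star whose density diverges at the centre. Maartens and Maharaj saw that a time-dependent CKV permits a regular centre [4], and we use their idea. The CKVs of static spherical metrics were classified in [5, 6]. Regular anisotropic models have since been built by prescribing a metric potential [7, 8]. Hansraj et al. gave a regular, conformally flat isotropic model and checked it graphically for selected parameters [9]. We know of no existence theorem or mass bound for regular isotropic MIT bag stars with conformal motion.

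Bardeen's regular black hole [10] is a magnetic monopole of a nonlinear electrodynamics [11]. Shamir [12] matched a generalized Mak–Harko interior to a large-radius truncation of this metric. He obtained masses up to $2.98M_\odot$, against $2.75M_\odot$ for a Reissner–Nordström (RN) exterior, and regarded the central singularity as the price of conformal symmetry. The extensions to $f(R)$ and $f(Q)$ gravity [13, 14] keep the singularity and the truncation, and a 2026 account still calls the singularity inherent in the method [15]. Fluid stars coupled to Bardeen's electrodynamics have been studied without conformal motion [16].

Here we construct regular stars with conformal motion and an exact Bardeen exterior. Section II reduces the field equations and proves the basic estimates. Section III treats the matching and contains the two existence theorems. Section IV examines the physical properties and the RN case. The last section collects the conclusions.

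## II. Field Equations: Time-Dependent Conformal Motion

In geometric units, the interior metric is

$$ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2).\tag{2}$$

We absorb a factor $8\pi$ into all densities and pressures and measure lengths in units of $\ell$. The unit and the EoS are

$$\ell=\sqrt{3/(16\pi B)},\qquad \rho=3p+6.\tag{3}$$

The constant $0.002\,\mathrm{km}^{-2}$ used in [12] is our $8\pi B$, which corresponds to $B\approx60\,\mathrm{MeV/fm^3}$. With $M_\odot=1.475$ km it gives $\ell\approx27.39\text{ km}\approx18.57M_\odot$. All masses in solar units refer to this value and scale as $B^{-1/2}$.

A radial electromagnetic field has energy density $L$, radial pressure $-L$ and tangential pressure $\Delta-L$. Let $q(r)$ be the enclosed charge. In Maxwell's theory $L=q^2/r^4$ and $\Delta=2L$. In Bardeen's theory [11] the charge is magnetic, the Lagrangian contains constants $L_0$ and $g$, and

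$$L=L_0\tau^{5/2},\qquad \tau=\frac{X}{1+X},\qquad X=\frac{gq}{r^2},\qquad \Delta=X\frac{dL}{dX}=\frac52(1-\tau)L.\tag{4}$$

In both cases the fluid carries the charge, and the electromagnetic equations only determine its density from $q'$.

Write $\Delta=\kappa L$ and $\beta=L_0^{-2/5}$, so that $\tau=\beta L^{2/5}$. In the proofs we replace (4) by the auxiliary law

$$\kappa=\tfrac52\left(1-\min\{\beta L^{2/5},\tfrac15\}\right),\qquad 0\le\beta\le1.\tag{5}$$

It agrees with (4) when $\beta>0$ and $\tau\le1/5$, and our final solutions will stay in that range. We also put $\Delta=2L$ for $L<0$. For Maxwell's law and for (5), $\Delta$ is Lipschitz in $L$, with

$$2\le\kappa\le\tfrac52,\qquad \tfrac95\le\delta:=d\Delta/dL\le\tfrac52.\tag{6}$$

Equations containing $\delta$ are understood almost everywhere.

Let a dot denote $r\,d/dr$, and define

$$y=e^{-\lambda/2},\qquad x=1-y^2,\qquad w=x/r^2,\qquad n=\dot\nu/2,\qquad c=y(1-n).$$

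Einstein's equations are

$$\rho+L=3w+\dot w,\qquad p-L+w=\frac{2y^2n}{r^2},\qquad r^2(p-L+\Delta)=y^2(\dot n+n^2)+y\dot y(1+n).\tag{7}$$

Given the first two, the third is equivalent to the conservation law

$$\dot p-\dot L=2\Delta-(\rho+p)n.\tag{8}$$

Substitution in (7) gives the identity

$$\Psi:=y\dot c+1-c^2=-r^2(\dot w+\Delta)=r^2(3w-\rho-L-\Delta).\tag{9}$$

We call a star *regular* if $w,\rho,p,L$ have finite limits as $r\to0$. Then $n=O(r^2)$, the potential $e^\nu$ has a positive limit, the curvature is bounded, and $\Psi\to0$. A *conformal motion* is a CKV of the interior that is not a combination of $\partial_t$ and rotations.

The next statement is essentially contained in the classification of [5, 6]. We include a short proof.

**Proposition.** *A regular star, smooth for $r>0$, admits a conformal motion only if $\Psi\equiv0$, that is, only if it is conformally flat.*

*Proof.* The metric (2) divided by $r^2$ is the product of the unit sphere and a two-metric $U^2dt^2-d\varsigma^2$. Here $U=e^{\nu/2}/r$ and $d\varsigma=dr/(ry)$. One finds $U_\varsigma/U=-c$ and $U_{\varsigma\varsigma}/U=1-\Psi$. Thus $\Psi$ fixes the curvature of the two-metric, and the Weyl tensor is proportional to $\Psi$.

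Suppose $\Psi\not\equiv0$. Since $\Psi\to0$ at the centre, there is an interval on which $\Psi\Psi'\neq0$. There the Weyl tensor is of type D, with principal planes tangent to the two factors. A CKV preserves these planes, so it is a sum of one vector field on each factor. Its conformal factor for the product metric must then be constant. The constant is zero, because a round sphere has no proper homothety.

The CKV is therefore a rotation plus a Killing vector of the two-metric. This gives $\xi^r\Psi'=0$, so on the interval it is a rotation plus a constant multiple of $\partial_t$. A CKV is determined by its restriction to an open set, so the same holds throughout the star. ∎

The interiors of [3, 12] have $e^\nu\propto r^2$, hence $c=0$ and $\Psi=1$. This is why they are singular.

From now on $\Psi=0$, so that $y\dot c=c^2-1$. Put $\Phi=(4L+\Delta)/6$, which determines $L$ and $\Delta$ by (6). Equations (3) and (7)–(9) are equivalent to

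$$\dot w=-\Delta,\qquad \dot\Phi=\tfrac12J,\qquad J:=(\rho+p)n-3\Delta,\tag{10}$$

together with

$$\rho=3w-L-\Delta,\qquad n=\frac{r^2(w-1-\Phi)}{y^2}=\frac{r^2(\rho+3p+\Delta-2L)}{6y^2}.\tag{11}$$

In particular,

$$\dot L=\frac{3J}{4+\delta},\qquad \dot\rho=-3\Delta-(1+\delta)\dot L=\frac{3(2\delta-1)\Delta-3(1+\delta)(\rho+p)n}{4+\delta}.\tag{12}$$

We first solve the system near the centre. Regularity and (10) force $L(0)=0$. Let $p_c>0$ and $\rho_c=3p_c+6$ be the central values, and set

$$V=\Phi-\tfrac32w=\tfrac16(L-2\Delta)-\tfrac12\rho,\qquad \mathcal F=\frac{(\rho+p)(w-1-\Phi)}{2y^2}.$$

The regular solutions of (10) are the continuous solutions of

$$V=-\frac{\rho_c}{2}+\int_0^r s\mathcal F\,ds,\qquad \Phi=\frac1{r^3}\int_0^r s^2\Big[s^2\mathcal F-\frac32(\Delta-2\Phi)\Big]ds.\tag{13}$$

The function $\mathcal F$ is locally Lipschitz in $(V,\Phi)$, and (6) gives $|d\Delta/d\Phi-2|\le4/13$. On a short interval $[0,r_0]$, the right side of (13) is therefore a contraction in the supremum norm, with constant at most $2/13+O(r_0^2)$. The solution is unique, depends continuously on $(p_c,\beta)$, and has $\Phi=O(r^2)$.

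Write $\Delta=2\eta\Phi$, where $\eta=3\kappa/(4+\kappa)\in[1,15/13]$. Integrating $\dot\Phi=r^2\mathcal F-3\eta\Phi$ gives

$$\Phi=\frac{(3+2p_c)(1+p_c)}{2+3\eta(0^+)}\,r^2+o(r^2),\qquad \dot\Phi=2\Phi+o(r^2).\tag{14}$$

Hence $L$ and $J$ are positive near the centre. By (12), $\rho'(0)=p'(0)=0$ and $\rho''(0),p''(0)<0$.

**Lemma 1.** *For every $p_c>0$, the pressure first vanishes at a finite radius $R$. On $0<r\le R$ we have $L>0$, $n>0$, $0<y<1$ and*

$$-1<c<2y-1,\qquad r^2\le p_c-p,\qquad -\dot y>n(y-y_*).\tag{15}$$

*Here $y_*=0$ for Maxwell's law and $y_*=2/13$ for (5). On any initial part of this interval where $y>y_*$,*

$$6+4p\ge(6+4p_c)\left(\frac{y-y_*}{1-y_*}\right)^4.\tag{16}$$

*Proof.* Consider the solution while $p\ge0$ and $y>0$. Equation (11) gives $n\ge r^2/y^2$. At a zero of $L$ we would have $\dot\Phi>0$, so $L$ stays positive. Then $w$ decreases, and $3w=\rho+L+\Delta$ bounds all the matter variables.

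Since $w>0$ and $n>0$, we have $c<y<1$. The value $c=-1$ is a constant solution of $y\dot c=c^2-1$ and cannot be reached. It follows that $r^2\le y^2n=y(y-c)<2y$. So $r$ is bounded and $y$ stays away from zero. The solution therefore continues until $p=0$.

Next, $\dot V=(\rho+p)n/2\ge3r^2$, while $V-V(0)\le(\rho_c-\rho)/2$. This proves $r^2\le p_c-p$.

Put $W=2y-1-c$. We have $y\dot y=-x+r^2\Delta/2$, and (7) gives $r^2(p-L)=3y^2-2yc-1$. Combining these with $y\dot c=c^2-1$ yields

$$y\dot W=2r^2p+(\kappa-2)r^2L-W(W+2).$$

Near the centre $W=p_cr^2/2+o(r^2)>0$. The first two terms on the right are nonnegative, so $W>0$ up to and including $R$.

By (11), $r^2\Phi=x-r^2-y^2n$. Therefore

$$-y\dot y=\eta(y^2n+r^2)-(\eta-1)x.$$

The inequality $W>0$ means $1-y<yn$, so $x<(1+y)yn$. Hence $-\dot y>n(y-\eta+1)$, which completes (15).

Finally, (12) gives $\dot\rho+\dot p\ge-4(\rho+p)n$. Insert $n<-\dot y/(y-y_*)$ and integrate to obtain (16). ∎

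Since $|c|<1$, we can write the conformal motion explicitly. The quantity $\omega=e^{\nu/2}\sqrt{1-c^2}/r$ is constant, by $y\dot c=c^2-1$. Direct substitution shows that

$$\xi=\frac{c}{\omega}\sin\omega t\;\partial_t+ry\cos\omega t\;\partial_r,\qquad \phi=2y\cos\omega t\tag{17}$$

solves (1). The radial dependence $\phi\propto e^{-\lambda/2}$ is the same as in [3, 12]. The new feature is the factor $\cos\omega t$.

The second lemma shows that the field energy is largest at the surface. It will justify the auxiliary law (5).

**Lemma 2.** *If $y\ge1/4$ on $[0,R]$, then $J>0$ on $(0,R]$. Consequently $L$ strictly increases, while $\rho$ and $p$ strictly decrease.*

*Proof.* Put $\alpha=x/y^2$ and $k=r^2\Delta/(2y^2)$. Then $\dot y/y=k-\alpha$ and $r^2(\rho+p)=2y^2(\alpha+n-k)$. It follows that

$$\dot\alpha=2(1+\alpha)(\alpha-k),\qquad \dot n=n(2-n+\alpha)+(1-n)k,\tag{18}$$

$$r^2J=2(n+3)y^2(k_0-k),\qquad k_0=\frac{n(\alpha+n)}{n+3}.$$

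Also $0<n<1+1/y\le5$. Define $S=5n^2+6n-9-6\alpha$. We need three facts.

(a) The quantities $\dot L$, $\dot\Delta$, $k-k_0$ and $\dot\rho+(\rho+p)n$ are multiples of $J$, with coefficients locally bounded for $r>0$. Thus $\dot J$ equals $(\rho+p)(\dot n-4n^2/3)$ up to such a multiple. Evaluating $\dot n$ at $k=k_0$ gives

$$\dot J=-\frac{2n(\rho+p)}{3(n+3)}\,S+b(r)J,$$

with $b$ locally bounded.

(b) If $S=0$ and $J\le0$, then $\dot S>0$. Indeed,

$$\dot S=(10n+6)\dot n-12(1+\alpha)(\alpha-k).$$

On $S=0$ the coefficient of $k$ in this expression is $16n>0$, and $J\le0$ means $k\ge k_0$. At $k=k_0$ and $S=0$ we have $\dot n=4n^2/3$ and $\alpha-k_0=3(n-1)/2$. Hence

$$\dot S\ge n\left(27+5n-\tfrac53n^2\right)-9.$$

The condition $S=0$ forces $n>1/2$. The bracket is at least 27 for $n\le3$ and exceeds 10 for $3\le n\le5$. So $\dot S>0$.

(c) If $S\ge0$ and $J\le0$, then $p>0$. By (6) and (7),

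$$r^2p/y^2=2k/\kappa+2n-\alpha\ge4k_0/5+2n-\alpha.$$

Using $6\alpha\le5n^2+6n-9$ and $n<5$, we get

$$30(n+3)\frac{r^2p}{y^2}\ge6\left[14n^2+30n-\alpha(n+15)\right]\ge135+99n+3n^2-5n^3\ge135-11n>0.$$

Now suppose $J$ has a first zero $r_1\le R$. By (a), $S(r_1)\ge0$. The two conditions $S\ge0$ and $J\le0$ then persist up to $R$. This is because (b) makes $S$ positive just beyond any point where both hold, and (a) prevents $J$ from becoming positive while $S\ge0$. Then (c) gives $p(R)>0$, a contradiction. The monotonicity statements follow from (12). ∎

## III. Boundary and Matching Conditions

We require the following properties of a star.

- The centre is regular. Density and pressure are largest there and strictly decrease, with $p(R)=0$.
- The energy conditions and the causality condition hold in the interior.
- Both fundamental forms are continuous at $r=R$, so there is no surface layer [17].
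- The exterior has no horizon in $r\ge R$.

The second property is verified in Section IV. In this section $x$ and $y$ denote surface values, and $z=R^2L(R)$. The surface redshift is $1/y-1$.

At $p=0$, Eq. (7) gives $z=1+2yc-3y^2$. Lemma 1 and Eq. (11) then give

$$(1+y)(1-3y)<z<(1-y)^2,\qquad 3x=6R^2+(1+\kappa)z.\tag{19}$$

For the exterior we take the full Bardeen metric,

$$e^\nu=e^{-\lambda}=h(r)=1-\frac{2Mr^2}{(r^2+g^2)^{3/2}}.\tag{20}$$

It solves (7) with $\rho=p=0$ and the field (4), where $q=g$ and $L_0=6M/g^3$. Its radial pressure is $-6Mg^2/(r^2+g^2)^{5/2}$.

Continuity of $e^\nu$ only normalizes $t$. The remaining junction conditions are continuity of $y$ and of the total radial pressure. Their unique solution is

$$\tau_b:=\frac{g^2}{R^2+g^2}=\frac{z}{3x},\qquad M=\frac{Rx}{2(1-\tau_b)^{3/2}}.\tag{21}$$

From (19),

$$\frac{1-3y}{3(1-y)}<\tau_b<\frac{1-y}{3(1+y)}<\frac13.\tag{22}$$

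Thus $R^2>2g^2$. Since $h$ increases for $r^2>2g^2$ and $h(R)>0$, the exterior has no horizon.

We begin with the setting of [12], an Einstein–Maxwell interior joined to the Bardeen geometry.

**Theorem 1.** *For each $p_c>0$ there is exactly one regular Einstein–Maxwell star with EoS (3) and a conformal motion, up to the sign of its charge. Its density and pressure strictly decrease, and its charge density is finite and of one sign. It joins exactly one Bardeen exterior without a surface layer. Every surface value $y\in(0,1)$ occurs. For $y=1/4$ the Bardeen mass satisfies*

$$M>\frac{75\sqrt{15}}{1024}\,\ell>5.26M_\odot.\tag{23}$$

*Proof.* Existence and uniqueness follow from the Proposition, Eq. (13), Lemma 1 and Eq. (17). Here $\Delta=2\Phi$, so the contraction (13) also works on holomorphic functions of $r^2$. The solution is therefore analytic at the centre.

Inside the star $\dot n>0$. For $n\le1$ this follows from (18). For $n>1$ we have $c<0$ and $\dot y<0$, so $y^2\dot n=1-c^2+c\dot y>0$.

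By (12), $\dot\rho=-\tfrac32J_1$, where $J_1=(\rho+p)n-2L$ is positive near the centre. At a first zero of $J_1$ we would have $\dot\rho=0$ and $\dot L=-2L$. Then $\dot J_1=(\rho+p)\dot n+4L>0$, which is impossible. So $\dot\rho<0$ on $(0,R]$. Moreover $\dot L+2L=-\dot\rho/3>0$, so $q^2=r^4L$ increases. Equation (14) gives $q=O(r^3)$, so the charge density is finite.

Because $p'(R)<0$, the surface values depend continuously on $p_c$. From (15), $x\le p_c(2+p_c)$, so $y\to1$ as $p_c\to0$. From (16), $y\to0$ as $p_c\to\infty$. Hence every $y\in(0,1)$ occurs.

With $\kappa=2$, Eqs. (19) and (21) give

$$R^2=\frac x2(1-3\tau_b),\qquad M=\frac{x^{3/2}}{2\sqrt2}\sqrt{\frac{1-3\tau_b}{(1-\tau_b)^3}}.$$

The square root decreases with $\tau_b$. At $y=1/4$ we have $x=15/16$ and $\tau_b<1/5$. This gives $M>\frac5{16}(15/16)^{3/2}$, which is (23). ∎

In Theorem 1, as in [12], the electrodynamics changes at the surface. We now require the single law (4) everywhere. The interior value of $\tau$ must then equal $\tau_b$ at the surface. By (21), this condition is

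$$3w\beta=L^{3/5}\quad\text{at }r=R.\tag{24}$$

Conversely, (21) and (24) give $L_0=6M/g^3$ and $q(R)=g$. So (24) makes the interior and the exterior a solution of one theory. As for the Bardeen black hole itself, the constants in the Lagrangian are tied to the mass and charge.

We shall use Browder's fixed point theorem [18] in the following form. Let $K\subset\mathbb R^2$ be compact and convex, and let $T:[a_1,a_2]\times K\to K$ be continuous. Then the set $\{(a,u):T(a,u)=u\}$ contains a connected subset meeting both $a=a_1$ and $a=a_2$.

**Theorem 2.** *For every surface value $y\in[1/4,1)$, the Einstein equations with the field (4) have a regular star with EoS (3) and the conformal motion (17). Its exterior is exactly (20), there is no surface layer, and its density and pressure strictly decrease. Every mass $0<M\le(75\sqrt{15}/1024)\,\ell$ occurs, and the stars with $y=1/4$ satisfy (23). Conversely, every regular star of this theory with EoS (3), a conformal motion and an exactly matched exterior (20) has $M<\ell/(2\sqrt2)<6.57M_\odot$.*

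*Proof.* Fix $y_1\in(1/4,1)$. Choose $0<p_1<p_2$ with

$$p_1(2+p_1)<1-y_1^2,\qquad 6+4p_2>6\cdot9^4.$$

For $(p_c,\beta)\in K=[p_1,p_2]\times[0,1]$, solve (10) with the law (5). Given $y_0\in[1/4,y_1]$, let $r_*$ be the first radius at which $p(r)=0$ or $y(r)=y_0$. It exists by Lemma 1.

If $y(r_*)=y_0$, then $y(r)$ strictly decreases through $r_*$, by (15). If $p(r_*)=0$, then $p(r)$ strictly decreases through $r_*$, by Lemma 2. Hence $r_*$ is continuous in $(y_0,p_c,\beta)$. So are the functions

$$F_1=p(r_*)-[y(r_*)-y_0],\qquad F_2=3\beta w(r_*)-L(r_*)^{3/5}.$$

The two terms of $F_1$ are nonnegative and one of them vanishes. Thus $F_1=0$ exactly when $r_*=R$ and $y(R)=y_0$.

On the four sides of $K$ the signs are as follows.

- At $p_c=p_1$, (15) gives $1-y(r)^2\le p_1(2+p_1)<1-y_1^2$ throughout the star. Hence $F_1<0$.
- At $p_c=p_2$, we have $(y_0-y_*)/(1-y_*)\ge5/44>1/9$, so (16) gives $p(r_*)>0$. Hence $F_1>0$.
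- At $\beta=0$, $F_2=-L^{3/5}<0$.
- At $\beta=1$, $3w>1+L>L^{3/5}$. Hence $F_2>0$.

Let $T$ be the nearest-point projection of $(p_c-F_1,\beta-F_2)$ onto $K$. By these signs, its fixed points are exactly the common zeros of $F_1$ and $F_2$. Browder's theorem gives a connected set of common zeros along which $y_0$ covers $[1/4,y_1]$.

Each zero is a star with $\beta>0$ that satisfies (24). By (22), $\tau(R)=\tau_b<1/5$. By Lemma 2, $L$ increases outwards, so $\tau<1/5$ in the whole star. The law (5) therefore coincides with the true law (4) on these solutions.

Inserting $\kappa=\frac52(1-\tau_b)$ in (19) and using (21), we obtain

$$R^2=\frac x2(1-\tau_b)\Big(1-\frac52\tau_b\Big),\qquad M=\frac{x^{3/2}}{2\sqrt2}\,j(\tau_b),\qquad j(\tau)=\frac{\sqrt{1-5\tau/2}}{1-\tau}.\tag{25}$$

The function $j$ decreases from $j(0)=1$, and $j(1/5)=5/(4\sqrt2)$. This proves (23) at $y=1/4$. The mass is continuous on the connected set. At $y_0=y_1$ it is below $(1-y_1^2)^{3/2}$, which can be made arbitrarily small. So all intermediate masses occur.

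Finally, (25) uses only $\Psi=0$, the EoS and the matching conditions. By the Proposition it holds for every star in the last assertion, and it gives $M<1/(2\sqrt2)$. ∎

Table I compares the results at the same bag constant.

**Table I.** Masses for $8\pi B=0.002\,\mathrm{km}^{-2}$. The last three rows bound the largest mass in each class.

| Interior | Centre | Exterior | Surface layer | $M/M_\odot$ |
|---|---|---|---|---|
| Maxwell [3, 12] | singular | RN | no | 2.75 |
| Maxwell [12] | singular | truncated Bardeen | yes | 2.98 |
| Maxwell, Theorem 1 | regular | exact Bardeen | no | 5.26–6.57 |
| Bardeen field, Theorem 2 | regular | exact Bardeen | no | 5.26–6.57 |
| Maxwell, Theorem 3 | regular | RN | no | 6.02–6.60 |

## IV. Qualitative Analysis

In both families $\rho$ falls from $\rho_c$ to its surface value $4B$ in physical units, and $p$ falls from $p_c$ to zero. The stars with surface value $y=1/4$ have $3/16<R^2<5/16$, so their radii lie between 11.8 and 15.4 km.

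For the stars of Theorem 2, $q=r^2X/g$ increases, so the magnetic charge density has one sign. Bardeen's Lagrangian has no Maxwell limit in weak fields, and (14) gives $q\sim r^{14/5}$ near the centre. The charge density therefore has an integrable $r^{-1/5}$ singularity. The curvature, the energy density and all stresses are nevertheless continuous there. The stars of Theorem 1 have no such feature.

### A. Energy Conditions

The fluid has $\rho>3p\ge0$, so it satisfies the null, weak, strong and dominant conditions.

The total energy density is $\rho+L$, and the total pressures are $p-L$ and $p-L+\Delta$. The null, weak and strong conditions for the total source follow from

$$\rho+L>0,\qquad \rho+p>0,\qquad \rho+p+\Delta>0,\qquad \rho+3p+2(\Delta-L)>0.$$

The dominant condition also needs $\rho-p-(\kappa-2)L\ge0$. This is immediate for Maxwell's law. For the stars of Theorem 2, the inequalities $J>0$ and $n<5$ give $L<5(\rho+p)/6$. Hence

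$$\rho-p-(\kappa-2)L>\frac{7\rho-17p}{12}>0.$$

All four conditions thus hold throughout the interior, including the centre. Outside the star the Bardeen field has its usual violation of the dominant condition where $\tau<1/5$.

### B. Equilibrium and Stability Analysis

Equation (8) is the Tolman–Oppenheimer–Volkoff balance $F_h+F_g+F_e=0$, with

$$F_h=-p',\qquad F_g=-\frac{\nu'}2(\rho+p),\qquad F_e=L'+\frac{2\Delta}{r}.$$

For $0<r\le R$, the proofs above give $F_h>0$, $F_e>0$ and $F_g<0$. All three forces vanish at the centre.

The squared sound speed is $1/3$. The adiabatic index is

$$\gamma=\frac{\rho+p}{p}\frac{dp}{d\rho}=\frac43+\frac2p>\frac43.$$

The causality and adiabatic index tests used in [12] are therefore satisfied. These tests do not establish stability against radial pulsations, and we make no such claim.

### C. Comparison with the Reissner–Nordström Case

Here $x,y,z$ again denote surface values. Matching a Maxwell interior to the RN metric gives $Q^2=R^2z$ and $M_{RN}=R(x+z)/2$.

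**Theorem 3.** *With an RN exterior, every star of Theorem 1 lies outside the outer horizon and satisfies*

$$|Q|<M_{RN},\qquad Q^2=M_{RN}R-\frac{16\pi B}{3}R^4.\tag{26}$$

*It also obeys Andréasson's limit [19], $\sqrt{M_{RN}}\le\sqrt R/3+\sqrt{R/9+Q^2/(3R)}$. The family has a maximum mass $M_{\max}$, with*

$$\frac{3\sqrt3}{16}\,\ell<M_{\max}<0.355\,\ell,\qquad\text{so}\qquad 6.02M_\odot<M_{\max}<6.60M_\odot.\tag{27}$$

*Proof.* With $\kappa=2$, Eq. (19) becomes

$$z=x-2R^2,\qquad M_{RN}=R(x-R^2),\qquad y(1-y)<R^2<y(1+y).\tag{28}$$

The first two relations give the identity in (26), after restoring $\ell$. Since $\sqrt z<1-y$,

$$\frac{2(M_{RN}-|Q|)}{R}=(1-\sqrt z)^2-y^2>0.$$

Also $M_{RN}<R$ and $y>0$, so the surface lies beyond the outer horizon. In our variables Andréasson's limit reads $z\ge(1-y)(1-3y)$. This follows from (19) when $y<1/3$ and from $z>0$ otherwise.

The function $R(x-R^2)$ increases for $R^2\le x/3$. At $y=1/4$ this range contains the interval $3/16<R^2<5/16$ allowed by (28). Hence $M_{RN}>3\sqrt3/16$ there.

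For $y\ge1/4$ we have $M_{RN}\le2x^{3/2}/(3\sqrt3)<0.35$. For $y\le1/4$ we have $y(1+y)\le x/3$, so

$$M_{RN}<y^{1/2}(1+y)^{3/2}(1-2y).$$

The right side is largest at $y=(\sqrt{13}-1)/12$, where it is below $0.355$. Finally, $R\to0$ both as $p_c\to0$ and as $p_c\to\infty$, by (28). The continuous function $M_{RN}(p_c)$ therefore attains its maximum. ∎

We can now compare the two exteriors for the same interior. By (21),

$$\frac{M}{M_{RN}}=\frac{(1-\tau_b)^{-3/2}}{1+3\tau_b}<1\qquad\text{for }0<\tau_b\le\tfrac13.\tag{29}$$

The inequality holds because the numerator is convex, equals 1 at $\tau_b=0$, and is less than 2 at $\tau_b=1/3$.

The same formula applies to the singular interior of [12]. With vanishing integration constant, that interior has $R=1/3$, $x=13/18$ and $z=1/6$. Exact Bardeen matching then gives $2.52M_\odot$, below the RN value $2.75M_\odot$. The value $2.98M_\odot$ comes from setting $g=Q$ and truncating $h$. That prescription leaves a jump in $\nu'$, which represents a surface layer.

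Andréasson's limit was proved for Einstein–Maxwell theory, and it does not extend to the Bardeen parameters $(M,g)$. To see this, take any of our Bardeen stars with $y=1/4$. Equations (21) and (22) give

$$\zeta:=g^2/R^2\in(1/8,1/4),\qquad \mu:=M/R=\tfrac{15}{32}(1+\zeta)^{3/2}.$$

The limit would require $3\mu-2\sqrt\mu-\zeta\le0$. At $\zeta=1/8$ this expression exceeds $0.05$. Its derivative on the interval is $(3-\mu^{-1/2})\,d\mu/d\zeta-1>1.66\times0.74-1>0$. These regular stars therefore exceed the limit.

### D. Comparison with an Observed Stellar Mass

The mass reported for PSR J1614−2230 in [20] is $1.97M_\odot\approx0.1061\,\ell$. Theorem 2 supplies a regular Bardeen star of exactly this mass, and (25) bounds its radius.

From $j(1/5)<j<1$ we get $0.448<x<0.487$. Equation (22) then gives $\tau_b<0.056$. Hence $0.181<R^2<0.244$, or

$$11.6\text{ km}<R<13.6\text{ km}.$$

This lies within the range $13\pm2$ km adopted in [12]. The model is strongly charged, so the agreement shows only that the family contains such a mass and radius.

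## V. Outlook

We have studied isotropic MIT bag stars whose conformal factor depends on time. The conclusions are as follows.

- Conformal motion does not force a central singularity for this EoS. In Einstein–Maxwell theory, the regular stars with conformal motion form a single family labelled by the central pressure.
- These stars join the exact Bardeen geometry without a surface layer. Their masses can exceed $5.26M_\odot$, compared with $2.98M_\odot$ in [12] at the same bag constant.
- Regular stars with conformal motion also exist with Bardeen's electrodynamics on both sides of the surface. They attain every mass up to $5.26M_\odot$, and none reaches $6.57M_\odot$.
- With an RN exterior, the maximum mass lies between $6.02M_\odot$ and $6.60M_\odot$. For a given interior, exact matching makes the Bardeen mass smaller than the RN mass.
- Decreasing density and pressure, the interior energy conditions and causality are proved for all the stars constructed.

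The maximum masses are bracketed rather than computed exactly. Theorem 2 does not address uniqueness or surface redshifts above 3. Radial stability of both families remains open.
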